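\documentclass[11pt,onecolumn]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{\LARGE \bf On Lossless Approximations of Dissipative Systems:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Sandberg,
Delvenne, and Doyle: The linear systems that admit arbitrarily good
linear lossless approximations on every finite time horizon are
exactly the dissipative ones. We multiply the impulse response by a
triangular window and expand it in a Fourier series. Each coefficient
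is then the work done by a sinusoidal input, up to a positive factor.
For a dissipative system, every partial sum is therefore already
lossless. The proof needs neither estimates of the coefficients nor a
spectral representation, and it applies to all locally square
integrable impulse responses. As a by-product, we bound the number of
states explicitly in terms of the horizon and the accuracy.
\end{abstract}

\section{Introduction}
Resistors and dampers lose energy, although the laws that govern
their constituents conserve it. A common way to reconcile these facts
is to model a lossy component as a large collection of undamped
oscillators. Which input-output behaviors can be obtained in this
way? How many oscillators does it take?

Sandberg, Delvenne, and Doyle \cite[Theorem~2]{SDD} answered the
first question for linear systems with sufficiently regular and
decaying impulse responses: One obtains the dissipative systems, and
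no others. The substance of the theorem is the construction of the
oscillators. It is easy to approximate an impulse response by a sum
of sinusoids, but to make the sum lossless one needs positive
semidefinite coefficients. The goal of this paper is to show that,
for a suitable expansion, this positivity is a special case of the
definition of dissipativity.

\subsection{Related work}
The proof in \cite{SDD} cuts the impulse response off at a large time
and expands it in a Fourier series. The coefficients need not be
positive semidefinite, and most of that proof is spent on repairing
them. Their negative parts are bounded using the frequency-domain
test for dissipativity \cite{Willems} and the tail of the impulse
response. Their decay is bounded by integration by parts. A multiple
of the identity is then added to each of them, and its size is
balanced against the cutoff time and the number of terms. The earlier
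scalar version \cite{SDD06} uses similar estimates to delete the
negative terms. We take from \cite{SDD} the idea of expanding a
symmetric extension of the impulse response, and also the energy
argument for the easy direction of the theorem.

A second approach goes through spectral measures. Figotin and
Schenker \cite{FS} use an operator version of Bochner's theorem to
construct exact conservative extensions of dissipative systems, in
general of infinite dimension. Finitely many oscillators result if
the measure is truncated and discretized. For a recent argument of
this type, for scalar kernels and with damped modes, see the
supplemental material of \cite{FVS}. Such proofs are brief once
Bochner's theorem is granted, but that theorem supplies the very
positivity that is at issue.

The tools we use are classical. The triangular window is due to
Fej\'er, and is called the Bartlett window in spectral estimation.
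The identity in Proposition~\ref{prop:work} is, in the scalar case,
the first step of a standard proof of Bochner's theorem, see Cram\'er
\cite{Cramer}. It is also well known that a positive definite
function of compact support has nonnegative Fourier coefficients when
made periodic. To count states we use Maurey's sampling argument
\cite{Pisier}, applied to frequencies as in \cite{Barron,RR}.

\subsection{Contribution of the paper}
The first contribution is the observation that this one identity
suffices for the approximation theorem. There are no coefficients to
repair, and there is no measure to construct or discretize. Apart
from elementary integration and linear algebra, we only use that the
Fourier series of a square integrable function converges to it in
$L_2$. The proof covers any number of inputs, without any reciprocity
assumption, and gives the approximation by an explicit formula. It
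also shows that the assumptions of boundedness, decay, and
differentiability in \cite{SDD} can be dropped
(Theorem~\ref{thm:main}).

The second contribution concerns the order of the approximation. For
accuracy $\epsilon$ on $[0,\tau]$, the proof in \cite{SDD} yields
$O(\tau'/\epsilon^2)$ states, where $\tau'\geq\tau$ is an enlarged
horizon that depends on $\epsilon$ and on the tail of the impulse
response. A short additional argument gives such a bound with $\tau$
itself (Theorem~\ref{thm:order}).

\subsection{Organization}
Section~\ref{sec:lossless} recalls lossless systems, and
Section~\ref{sec:main} contains the approximation theorem and its
proof. The number of states is discussed in Section~\ref{sec:order},
with the proof in Appendix~\ref{app:order}.

\subsection{Notation}
The imaginary unit is $j$. For a matrix or vector $A$, we write $A^T$
for the transpose, $A^*$ for the conjugate transpose, and
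$\|A\|_2:=\sqrt{\Tr A^*A}$. Real and imaginary parts are taken entry
by entry, and $A\geq 0$ means that $A$ is Hermitian and positive
semidefinite. Finally,
$\|f\|_{L_2[a,b]}^2:=\int_a^b\|f(t)\|_2^2\,dt$.

\section{Lossless Approximations}

\subsection{Lossless systems}
\label{sec:lossless}
As in \cite{SDD}, a \emph{linear lossless system} is a real system
\begin{equation}
\begin{aligned}
\dot x(t)&=Jx(t)+Bu(t), & x(t)&\in\mathbb{R}^n,\\
y(t)&=B^Tx(t)+Du(t), & u(t),y(t)&\in\mathbb{R}^p,
\end{aligned}
\label{eq:lossless}
\end{equation}
with $J^T=-J$, $D^T=-D$, and $(J,B)$ controllable. We allow $n=0$.
Since $\frac{d}{dt}\frac12x^Tx=y^Tu$, a lossless system that starts
from $x(0)=0$ satisfies
\begin{equation}
\int_0^\tau y(t)^Tu(t)\,dt=\tfrac12\|x(\tau)\|_2^2\geq 0.
\label{eq:energy}
\end{equation}
Our approximations are parallel connections of oscillators. Their
realization is standard, compare \cite{Willems}, and we include it
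for completeness.

\begin{proposition}
\label{prop:osc}
Any finite sum $\re\sum_k R_ke^{j\omega_kt}$, with
$\omega_k\in\mathbb{R}$ and $p\times p$ matrices $R_k\geq0$, is the
impulse response of a linear lossless system with $D=0$ and at most
$2\sum_k\rank R_k$ states.
\end{proposition}
\begin{proof}
Write $R_k=F_k^*F_k$, where $F_k$ has $\rank R_k$ rows. The system
\[
\dot z_k=j\omega_kz_k+F_ku,\qquad y=\re\sum_kF_k^*z_k,
\]
has the required impulse response. In the real coordinates
$(\re z_k,\im z_k)$, it takes the form (\ref{eq:lossless}) with blocks
\[
J_k=\begin{pmatrix}0&-\omega_kI\\ \omega_kI&0\end{pmatrix},\qquad
B_k=\begin{pmatrix}\re F_k\\ \im F_k\end{pmatrix}.
\]
Restricting to the controllable subspace, in an orthonormal basis,
preserves both this form and the impulse response.
\end{proof}

\subsection{Lossless approximation of dissipative systems}
\label{sec:main}
Let $G$ be the causal system
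\begin{equation}
y(t)=(Gu)(t)=\int_0^tg(s)u(t-s)\,ds,\qquad g(t)\in\mathbb{R}^{p\times p}.
\label{eq:G}
\end{equation}
We assume throughout that $g$ is \emph{locally square integrable},
that is, $g\in L_2[0,\tau]$ for every $\tau>0$. The system is
\emph{dissipative} if the work done on it is never negative,
\begin{equation}
W_\tau(u):=\int_0^\tau u(t)^T(Gu)(t)\,dt\geq0,
\label{eq:diss}
\end{equation}
for all $\tau>0$ and all real inputs $u\in L_2[0,\tau]$. The following
problem is posed in \cite{SDD}.

\begin{problem}
\label{prob:1}
For every $\tau>0$ and $\epsilon>0$, find a linear lossless system
$G_N$ and an initial state $x_0$, both independent of the input, such
that the output $y_N$ satisfies
\begin{equation}
\|y(t)-y_N(t)\|_2\leq\epsilon\|u\|_{L_2[0,t]}
\label{eq:goal}
\end{equation}
for all $u\in L_2[0,\tau]$ and $0\leq t\leq\tau$.
\end{problem}

To construct $G_N$, choose a window length $\theta\geq\tau$ and define
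$h\in L_2[-\theta,\theta]$ by
\begin{equation}
h(t):=\Big(1-\frac t\theta\Big)g(t)\quad(0\leq t\leq\theta),\qquad
h(t):=h(-t)^T\quad(-\theta\leq t<0).
\label{eq:h}
\end{equation}
A long window hardly changes $g$ on $[0,\tau]$,
\begin{equation}
\|g-h\|_{L_2[0,\tau]}\leq\frac\tau\theta\|g\|_{L_2[0,\tau]}.
\label{eq:window}
\end{equation}
The Fourier coefficients of $h$ are
\begin{equation}
R_k:=\frac1{2\theta}\int_{-\theta}^\theta h(t)e^{-j\omega_kt}\,dt,
\qquad\omega_k:=\frac{k\pi}\theta,\quad k\in\mathbb{Z}.
\label{eq:R}
\end{equation}
They are Hermitian because $h(-t)=h(t)^T$ for $t\neq0$. The next
proposition identifies them with the work done by sinusoidal inputs.

\begin{proposition}
\label{prop:work}
Let $v\in\mathbb{C}^p$ and $u(t)=e^{j\omega_kt}v$. Then
\begin{equation}
\theta^2\,v^*R_kv=W_\theta(\re u)+W_\theta(\im u).
\label{eq:work}
\end{equation}
In particular, if $G$ is dissipative, then $R_k\geq0$ for all $k$.
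\end{proposition}
\begin{proof}
Since $g$ is real, the right-hand side equals
\begin{align*}
\re\int_0^\theta u(t)^*(Gu)(t)\,dt
&=\re\int_0^\theta\!\!\int_0^tv^*g(s)v\,e^{-j\omega_ks}\,ds\,dt\\
&=\re\int_0^\theta(\theta-s)\,v^*g(s)v\,e^{-j\omega_ks}\,ds\\
&=\frac\theta2\int_{-\theta}^\theta v^*h(s)v\,e^{-j\omega_ks}\,ds
=\theta^2\,v^*R_kv.
\end{align*}
In the last line, we used that the integrand takes conjugate values
at $s$ and $-s$.
\end{proof}

We can now prove the main theorem. It contains
\cite[Theorem~2]{SDD}, where $g$ is in addition assumed to be
bounded, with $g\in L_1\cap L_2(0,\infty)$ and
$\dot g\in L_1(0,\infty)$.

\begin{theorem}
\label{thm:main}
Let $G$ be a system (\ref{eq:G}) with locally square integrable $g$.
Then Problem~\ref{prob:1} is solvable if, and only if, $G$ is
dissipative.
\end{theorem}
\begin{proof}
For the `only if' direction, fix $\tau$ and let $G_N$ satisfy
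(\ref{eq:goal}). The input $u=0$ shows that $x_0$ contributes nothing
to the output on $[0,\tau]$, so we may take $x_0=0$. Then
(\ref{eq:energy}) and (\ref{eq:goal}) give, for every input,
\[
W_\tau(u)\geq\int_0^\tau(y-y_N)^Tu\,dt
\geq-\epsilon\|u\|_{L_2[0,\tau]}\int_0^\tau\|u(t)\|_2\,dt.
\]
Letting $\epsilon\to0$ proves (\ref{eq:diss}).

For the `if' direction, use (\ref{eq:window}) to fix $\theta\geq\tau$
such that $\|g-h\|_{L_2[0,\tau]}\leq\epsilon/2$. The Fourier partial
sums
\begin{equation}
g_N(t):=\sum_{k=-N}^NR_ke^{j\omega_kt}
\label{eq:gN}
\end{equation}
of the real function $h$ are real and converge to $h$ in
$L_2[-\theta,\theta]$. Fix $N$ such that
$\|h-g_N\|_{L_2[0,\tau]}\leq\epsilon/2$. By
Propositions~\ref{prop:work} and~\ref{prop:osc}, $g_N$ is the impulse
response of a linear lossless system. With $x_0=0$, the
Cauchy-Schwarz inequality gives, for $0\leq t\leq\tau$,
\[
\|y(t)-y_N(t)\|_2\leq\|g-g_N\|_{L_2[0,\tau]}\|u\|_{L_2[0,t]}
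\leq\epsilon\|u\|_{L_2[0,t]}.\qedhere
\]
\end{proof}

With a sharp cutoff in place of the triangular window, the partial
sums need not be lossless, however late the cutoff is made. The
following example shows this.

\begin{example}
Connect a unit capacitor in parallel with a branch that consists of a
unit inductor and a resistance $2$ in series. This dissipative circuit
has impedance $(s+2)/(s+1)^2$ and impulse response
$g(t)=(1+t)e^{-t}$. Two integrations by parts and the
Riemann-Lebesgue lemma give
\[
\omega_k^2\int_0^\theta g(t)\cos\omega_kt\,dt
=(-1)^{k+1}\theta e^{-\theta}+o(1),\qquad k\to\infty.
\]
Hence, for every $\theta$, infinitely many coefficients of the
expansion used in \cite{SDD} are negative. None of the coefficients
(\ref{eq:R}) is.
\end{example}

\begin{remark}
The identity (\ref{eq:work}) shows what is saved in comparison with
the spectral approach. It holds at every real frequency, with the
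same proof. To reach Bochner's theorem from it, one shows that the
resulting nonnegative spectral densities are integrable, inverts the
Fourier transform, and extracts a limit measure as $\theta\to\infty$.
If $g\in L_1\cap L_2(0,\infty)$, one can instead pass to the limit
pointwise, which gives the frequency-domain condition for
dissipativity, and then use Plancherel's theorem. In both cases the
result is an integral over frequencies, which still has to be
truncated and replaced by a finite sum. We stop at a finite $\theta$,
where the frequencies are already discrete.
\end{remark}

\begin{remark}
The construction preserves reciprocity. Suppose that
$\Sigma g(t)=g(t)^T\Sigma$ for a diagonal matrix $\Sigma$ with
diagonal entries $\pm1$. The same relation then holds for $g(t)^T$,
and thus for $h(t)$, $R_k$, and $g_N(t)$. This is the property of the
approximation that is needed for the result on time reversibility in
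\cite[Theorem~3]{SDD}, so (\ref{eq:gN}) can be used there too.
\end{remark}

\subsection{The number of states}
\label{sec:order}
The proof of Theorem~\ref{thm:main} keeps all harmonics up to some
order. If $g$ is bounded, we get an explicit bound on the number of
states by drawing harmonics at random from the same series.

\begin{theorem}
\label{thm:order}
Let $G$ be dissipative, and suppose that $\Tr g(t)\leq M$ for all
$t\geq0$, where $M>0$. Then, for every $\tau>0$ and $\epsilon>0$,
(\ref{eq:goal}) is achieved by a linear lossless system with $x_0=0$
and at most
\[
\frac{2M^2\tau}{\epsilon^2}+2
\]
states.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:order}.
\end{proof}

Under the assumptions in \cite{SDD}, any positive
$M\geq\sqrt p\,\sup_t\|g(t)\|_2$ will do. Thus the order estimate that
comes with the original proof is retained. It now involves neither
the derivative nor the decay of $g$.

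\section{Conclusions}
We have proved the lossless approximation theorem of \cite{SDD} by
applying a triangular window to the impulse response and truncating
its Fourier series. The construction uses dissipativity once, for
sinusoidal inputs of finite duration, and the work these inputs do
determines the strength of each oscillator. The argument applies to
all locally square integrable impulse responses. For bounded ones,
sampling the same series gives an approximation with
$O(1+\tau/\epsilon^2)$ states.

\section{Appendix}
\subsection{Proof of Theorem~\ref{thm:order}}
\label{app:order}
Let $N:=\lfloor M^2\tau/\epsilon^2\rfloor+1$, so that
$M\sqrt{\tau/N}<\epsilon$. By (\ref{eq:window}), we can fix
$\theta\geq\tau$ such that
\begin{equation}
\|g-h\|_{L_2[0,\tau]}\leq\epsilon-M\sqrt{\tau/N}.
\label{eq:slack}
\end{equation}

We first bound the total strength of the oscillators. For integers
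$l\geq1$, the Fej\'er kernel
\[
\Phi_l(t):=\sum_{|k|<l}\Big(1-\frac{|k|}l\Big)e^{-j\omega_kt}
=\frac1l\Big|\sum_{k=0}^{l-1}e^{j\omega_kt}\Big|^2
\]
is nonnegative and has mean one on $[-\theta,\theta]$. Since
$\Tr h(t)\leq M$,
\[
\sum_{|k|<l}\Big(1-\frac{|k|}l\Big)\Tr R_k
=\frac1{2\theta}\int_{-\theta}^\theta\Phi_l(t)\Tr h(t)\,dt\leq M.
\]
All $R_k\geq0$ by Proposition~\ref{prop:work}, so letting
$l\to\infty$ gives $m:=\sum_k\Tr R_k\leq M$. As
$\|R_k\|_2\leq\Tr R_k$, the Fourier series of $h$ converges absolutely
and uniformly, and its sum equals $h$ almost everywhere. If $m=0$,
then $h=0$ almost everywhere and the zero system suffices by
(\ref{eq:slack}). Assume therefore that $m>0$.

Next we sample. Diagonalize
$R_k=\sum_{i=1}^p\lambda_{ki}v_{ki}v_{ki}^*$, with unit vectors
$v_{ki}$ and $\lambda_{ki}\geq0$. Choose the pair $(k,i)$ with
probability $\lambda_{ki}/m$, and put
\[
\phi(t):=m\re\big(v_{ki}v_{ki}^*e^{j\omega_kt}\big).
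\]
Then $\|\phi(t)\|_2\leq M$, and the expectation $\mathbf{E}\phi(t)$
equals $h(t)$ for almost every $t\in[0,\tau]$. The average $\phi_N$ of
$N$ independent copies of $\phi$ thus satisfies
\[
\mathbf{E}\|h-\phi_N\|_{L_2[0,\tau]}^2
=\frac1N\int_0^\tau\big(\mathbf{E}\|\phi(t)\|_2^2-\|h(t)\|_2^2\big)\,dt
\leq\frac{M^2\tau}N.
\]
Some outcome has $\|h-\phi_N\|_{L_2[0,\tau]}\leq M\sqrt{\tau/N}$, and
then $\|g-\phi_N\|_{L_2[0,\tau]}\leq\epsilon$ by (\ref{eq:slack}).
This $\phi_N$ is a sum as in Proposition~\ref{prop:osc} with $N$
coefficients of rank one, so it has a lossless realization with at
most $2N$ states. The Cauchy-Schwarz inequality gives (\ref{eq:goal})
as before. \qed

\begin{thebibliography}{9}

\bibitem{SDD}
H.~Sandberg, J.-C. Delvenne, and J.~C. Doyle, ``On lossless
approximations, the fluctuation-dissipation theorem, and limitations
of measurements,'' arXiv:1009.2830, 2010.

\bibitem{Willems}
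J.~C. Willems, ``Dissipative dynamical systems, Part II: Linear
systems with quadratic supply rates,'' \emph{Arch. Rational Mech.
Anal.}, vol.~45, pp.~352--393, 1972.

\bibitem{SDD06}
H.~Sandberg, J.-C. Delvenne, and J.~C. Doyle, ``The statistical
mechanics of fluctuation-dissipation and measurement back action,''
arXiv:math/0611628, 2006.

\bibitem{FS}
A.~Figotin and J.~H. Schenker, ``Spectral theory of time dispersive
and dissipative systems,'' arXiv:math-ph/0404070, 2004.

\bibitem{FVS}
K.~Funo, T.~V. Vu, and K.~Saito, ``Hierarchy of entropy production
and thermodynamic trade-off relations in non-Markovian systems,''
arXiv:2604.25245, 2026.

\bibitem{Cramer}
H.~Cram\'er, ``On the representation of a function by certain Fourier
integrals,'' \emph{Trans. Amer. Math. Soc.}, vol.~46, pp.~191--201,
1939.

\bibitem{Pisier}
G.~Pisier, ``Remarques sur un r\'esultat non publi\'e de B.~Maurey,''
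\emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole
Polytechnique, Palaiseau, 1981.

\bibitem{Barron}
A.~R. Barron, ``Universal approximation bounds for superpositions of
a sigmoidal function,'' \emph{IEEE Trans. Inform. Theory}, vol.~39,
pp.~930--945, 1993.

\bibitem{RR}
A.~Rahimi and B.~Recht, ``Random features for large-scale kernel
machines,'' in \emph{Advances in Neural Information Processing
Systems}, vol.~20, 2007.

\end{thebibliography}

\end{document}
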